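\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\me}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the asymptotic formula for the splitting of
separatrices near the 1:3 resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

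\begin{document}

\maketitle

\begin{abstract}
When an analytic family of area-preserving maps passes generically through a
1:3 resonance, the separatrices of the nearby orbit of period three split by an
exponentially small amount. Moutsinas obtained a complete asymptotic expansion
of this splitting. We give a short proof of his theorem that needs no complex
matching, Borel summation or fundamental solutions of variational equations.
A single limit of iterates gives the separatrices for all small values of the
parameter, the resonant value included, and shows that they depend smoothly on
it. The asymptotic series is then a Taylor series.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The splitting near the 1:3 resonance}

Near a periodic orbit, a Hamiltonian system with two degrees of freedom reduces
to a family of area-preserving maps. If the multipliers cross the non-real cube
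roots of unity, the normal form has three saddles whose separatrices bound a
small triangle. Arnold \cite[Appendix~7]{Arn78} expected these connections to
break in a generic system. We reprove the theorem of Moutsinas \cite{Mou16}
which measures the break.

Let $g_\mu$ be a real analytic family of maps, defined near the origin of
$\R^2$, that preserve $\omega=\dd x\wedge\dd y$. Assume that $g_\mu(0)=0$ and
that $g_0'(0)$ has the eigenvalues $\me^{\pm2\pi\ii/3}$. Put $G_\mu=g_\mu^3$.
In a suitable canonical coordinate $z=x+\ii y$ we have
\begin{equation}\label{eq_quad}
 G_\mu(z)=z+\ii a\mu z+b\bar z^2+O\big(|z|(|\mu|+|z|)^2\big),
 \qquad a\in\R,\quad b\in\C .
\end{equation}
The resonance is \emph{non-degenerate} if $b\ne0$. The family unfolds it
\emph{generically} if $a\neq0$, that is, if the multipliers move with non-zero
speed.

We will see that for small $\mu\ne0$ the map $G_\mu$ then has three saddles
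close to the origin, with multipliers $\lambda_\mu>1$ and $\lambda_\mu^{-1}$.
Each side of their triangle is followed by an unstable separatrix of one of its
ends and by a stable separatrix of the other. We use Poincar\'e's
\emph{natural parametrizations} (see \cite{GL01})
\[
 V^\pm(\sigma)=\Phi^\pm(\lambda_\mu^{\mp\sigma}),\qquad
 V^\pm(\sigma+1)=G_\mu(V^\pm(\sigma)),
\]
where $\Phi^\pm$ is analytic at $0$ and has non-zero derivative there. They are
unique up to translations of $\sigma$. The sign $+$ always refers to the stable
separatrix. A common point $V^+(\sigma)=V^-(\sigma')$ of the two separatrices
that follow one side is homoclinic for $g_\mu$. It is \emph{primary} if the arcs
$V^+[\sigma,\infty)$ and $V^-(-\infty,\sigma']$ have no other common point. Its
\emph{Lazutkin homoclinic invariant} \cite{GLS94}
\[
 \Omega=\omega\big(\dot V^+(\sigma),\dot V^-(\sigma')\big)
\]
depends only on its orbit under $g_\mu$.

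At $\mu=0$ the triangle collapses. A \emph{compatible pair} consists of real
analytic solutions $V_0^\pm(t)$, $\pm t\gg0$, of $V(t+1)=G_0(V(t))$ that have the
same asymptotic series $\sum_{j\ge1}v_jt^{-j}$, with $v_1\ne0$, as
$t\to\pm\infty$. Their analytic continuations define the \emph{Stokes constant}
\begin{equation}\label{eq_stokes}
 \theta=\lim_{\im t\to-\infty}\me^{2\pi\ii t}\,
 \omega\big(V_0^+(t)-V_0^-(t),\dot V_0^-(t)\big),\qquad \re t\text{ bounded}.
\end{equation}
The existence of the pair, of the continuations and of the limit will come out
of the proof.

\begin{theorem}\label{thm_main}
Let $g_\mu$ unfold a non-degenerate 1:3 resonance generically, and let
$\theta\neq0$. Then there are $\mu_0,c_0>0$ and real numbers $\vartheta_j$, with
$\vartheta_0=4\pi|\theta|$, such that the following holds for $0<|\mu|<\mu_0$.
In a fixed neighbourhood of the origin $g_\mu$ has exactly one orbit of period
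three. This orbit is hyperbolic, with $\log\lambda_\mu=c_0|\mu|+O(\mu^2)$, and it
has exactly two primary homoclinic orbits. For every $M\in\N$ their homoclinic
invariants are
\[
 \Omega=\pm\Bigg(\sum_{j=0}^M\vartheta_j\eps^j+O\big(\eps^{M+1}\big)\Bigg)
 \me^{-\frac{2\pi^2}{\log\lambda_\mu}},
 \qquad\eps=\sgn(\mu)\log\lambda_\mu .
\]
\end{theorem}

This is Theorem 1.1 of \cite{Mou16}, where $\lambda_\mu=c_0|\mu|+O(\mu^2)$ should
be read with a logarithm on the left. There the series is written in powers of
$\log\lambda_\mu$, and the two signs of $\mu$ are treated separately. Our
statement also relates the two series: their coefficients are $\vartheta_j$ and
$(-1)^j\vartheta_j$. The sign cannot be omitted, because conjugation by the
dilation $z\mapsto(1+s\mu)z$ preserves $g_0$ and $\lambda_\mu$ and multiplies
$\Omega$ by $(1+s\mu)^2$.

\subsection{Historical remarks}

\subsubsection{Asymptotic formulae for area-preserving maps}

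Lazutkin \cite{Laz84} found the first such formula, for the standard map, and
Gelfreich \cite{Gel99} completed its proof. See \cite{GL01} for a survey, and
\cite{MSS11,BGM26} for later work on the McMillan map and on generalized standard
maps. For particular difference equations other routes were taken by Fruchard
\cite{Fru97} and Sellama \cite{Sel}.

The leading term near the strong resonances was announced in \cite{Gel02}.
Gelfreich and Br\"annstr\"om \cite{GB08} proved a complete expansion for the
saddle-centre bifurcation. The only earlier proof of Theorem~\ref{thm_main} known
to us is that of \cite{Mou16}, which builds on \cite{GB08}. It re-expands a formal
separatrix near a complex singularity and sums each coefficient by the
Borel--Laplace method; the resurgence theory for this step is sketched there and
referred to a companion paper. It then matches the two expansions and compares
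the fundamental solutions of two variational equations.

\subsubsection{Ideas used in this paper}

We keep Lazutkin's central idea: the splitting is described by a function that is
periodic in a wide complex strip, so that one harmonic dominates on the real
line. Time-energy coordinates also belong to his method. Our approximate
separatrix is a convergent substitute for the formal series in a hyperbolic
tangent of \cite{Mou16}, and the change of coordinate in Lemma~\ref{lem_flow} is a
special case of Kostov's normal form \cite{Kos84}.

Two ideas come from the unfolding of parabolic points in holomorphic dynamics.
One is to treat the degenerate and the perturbed map together, see for instance
\cite{BSU12}. The other is to make the error divisible by a high power of the
equation of the fixed points, as in the $k$-convergent normal forms with which
Rib\'on \cite{Rib10} studies the asymptotics of Fatou coordinates.

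For flows, a scalar linear homogeneous equation for the splitting is the basis of
Sauzin's method \cite{Sau01}. The integral in Lemma~\ref{lem_sum} is a classical
summation device, see \cite{Nor24,FS01}. The mean value of the splitting is
controlled by an area argument, as in \cite{Mou16}; we use the action formula for
the flux \cite{MMP84}.

\subsection{The normal form and the periodic orbit}

We write $O_L$ for an analytic germ with no terms of total degree less than $L$,
the parameter being counted among the variables. Besides the natural
parametrization, the only result of dynamics that we quote is the
Birkhoff--Takens normal form of finite order.

\begin{proposition}[see \cite{AKN06,GG09}]\label{prop_nf}
For every $L\ge3$ there is a real analytic family of canonical changes of
coordinates, fixing the origin, after which $G_\mu=\phi_H^1+O_L$. Here $\phi^1_H$
is the time-one map of a real polynomial Hamiltonian $H(\mu,x,y)=O_3$ that is
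invariant under the rotation by $2\pi/3$.
\end{proposition}

The case $L=3$ gives \eqref{eq_quad}. Let $Q$ be the quadratic part of $G_0$.

\begin{lemma}\label{lem_orbit}
For small $\mu\neq0$ the map $G_\mu$ has exactly three non-zero real fixed points
in a fixed neighbourhood of the origin, and they form an orbit of $g_\mu$. These
points, their multipliers $\me^{\pm\eps}$ and suitable bases of eigenvectors are
analytic at $\mu=0$, and $\eps=c_0\mu+O(\mu^2)$ with $c_0=\sqrt3|a|$. Every real
solution $v\neq0$ of $Q(v)=-v$ equals $\lim_{\mu\to0}(p_+-p_-)/\eps$ for two of
these points $p_\pm$.
\end{lemma}

\begin{proof}
By \eqref{eq_quad} a small fixed point has the form $z=\mu\zeta$ with $\zeta$
bounded. The equation $\mu^{-2}(G_\mu(\mu\zeta)-\mu\zeta)=0$ is analytic, and at
$\mu=0$ it reads $\ii a\zeta+b\bar\zeta^2=0$. Its roots are $0$ and the vertices
of an equilateral triangle on the circle $|\zeta|=|a/b|$. The linearization has
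trace $0$ and determinant $a^2-4|b\zeta|^2$, which is $a^2$ at the origin and
$-3a^2$ at a vertex. So the implicit function theorem applies, and at the three
points the analytic matrix $\mu^{-1}(G_\mu'-I)$ has the simple eigenvalues
$\pm c_0$ when $\mu=0$. The map $g_\mu$ permutes the points cyclically, since its
only small fixed point is $0$.

The non-zero solutions of $b\bar v^2=-v$ are $v=-\ii\zeta/a$, with $\zeta$ a
vertex. The side opposite to $\zeta$ is the vector
$\pm\ii\sqrt3\,\zeta$, which is $c_0v$ for one choice of sign.
\end{proof}

\subsection{Notation and outline of the proof}

From now on the parameter is $\eps$, which may be positive, negative or zero. We
usually omit it, writing for instance $G$ for $G_\mu$. A dot denotes the
derivative in time. The leading coefficient $v=v_1$ of the compatible pair
satisfies $Q(v)=-v$, and we study the corresponding side $[p_-,p_+]$. The other
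two sides are its images under $g$ and $g^2$.

The model for the motion along this side is the equation
\[
 \dot y=-q(y),\qquad q(y)=y^2-\eps^2/4 .
\]
Its time-one map $m$ fixes $\pm\eps/2$ and satisfies
$m'(\pm\eps/2)=\me^{\mp\eps}$ and $q\circ m=m'q$. We use the solution
\[
 Y(t)=\frac\eps2\coth\frac{\eps t}2,\qquad
 q(Y(t))=\frac{\eps^2}{4\sinh^2(\eps t/2)} .
\]
It is analytic at $\eps=0$, where $Y=1/t$. Since $6.2<2\pi$, for all complex
$\eps$ and $t\ne0$ with $|\im(\eps t)|\le6.2$ we have
\begin{equation}\label{eq_Y}
 |Y|\le C\big(|\eps|+|t|^{-1}\big),\qquad
 |t|^{-2}\me^{-|\eps t|}\le|q(Y)|\le C|t|^{-2}\me^{-|\eps t|/2}.
\end{equation}
For real $\eps\neq0$ we call $t=\sigma-\pi\ii/|\eps|$, $\sigma\in\R$, the
\emph{middle line}. On it $Y=\frac\eps2\tanh\frac{\eps\sigma}2$ is real and runs
from one fixed point to the other.

In Section~\ref{sec_approx} we find an analytic curve on which $G$ acts as $m$, up
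to an error divisible by $q^N$. In Section~\ref{sec_sep} we iterate this curve to
get the separatrices, and show that they have $n$ continuous derivatives in
$\eps$ across $\eps=0$. This step replaces both the matching and the Borel
summation. In Section~\ref{sec_eq} we show that the distance between the
separatrices satisfies a scalar linear equation, and so is periodic up to a
factor close to $1$. In Section~\ref{sec_asym} we apply Taylor's theorem to the
first Fourier coefficient.

We fix $M$ and put $k=M+1$. Then we choose $n$, $N$, a large $\Lambda$ and a small
$\eps_0$, in this order. Since $N$ is at our disposal, all estimates may lose a
fixed power of $|t|$. We will increase $\Lambda$ and decrease $\eps_0$ finitely
many times; this shrinks the domains and so preserves earlier estimates.
Constants never depend on $\eps$ or $t$.

\section{An approximate separatrix}\label{sec_approx}

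\begin{lemma}\label{lem_approx}
For every $N$ there is a real analytic germ $\Gamma(\eps,y)$ at $(0,0)$ such that
$\Gamma(\eps,\pm\eps/2)=p_\pm$ and the error $R=G\circ\Gamma-\Gamma\circ m$ is
divisible by $q^N$.
\end{lemma}

The first condition determines the linear part of $\Gamma$, which is therefore
independent of $N$. In particular $\partial_y\Gamma(0,0)=v$.

We use two elementary facts. A germ that vanishes on both lines $y=\pm\eps/2$ is
divisible by $q$. Analytic values of size $O(\eps^L)$, $L\ge1$, on these lines are
interpolated by a germ $O_L$ that is affine in $y$. We begin with the normal form.

\begin{lemma}\label{lem_flow}
If $G=\phi_H^1$, with $H$ as in Proposition~\ref{prop_nf}, then
Lemma~\ref{lem_approx} holds with $R=0$.
\end{lemma}

\begin{proof}
The points $p_\pm$ are isolated fixed points of $\phi^1_H$, hence critical points
of $H$. By symmetry $H(p_+)=H(p_-)$. Take affine canonical coordinates, analytic
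in $\eps$, in which $p_\pm=(0,\pm\eps/2)$. On the axis $x=0$ the function
$H-H(p_\pm)$ has double zeros at $y=\pm\eps/2$, and $\partial_xH$ vanishes there.
Hence
\[
 H-H(p_\pm)=q^2A(\eps,y)+xqB(\eps,y)+x^2C(\eps,x,y).
\]
Here $C(0)=0$ because $H=O_3$, and $B(0)=1$ because $\dot y=-\partial_xH$ and
$Q(v)=-v$. For $x=q\varphi$ the right-hand side is $q^2(A+\varphi B+\varphi^2C)$.
By the implicit function theorem it vanishes on an analytic curve
$x=q\varphi(\eps,y)$, which is thus invariant.

The motion on this curve is $\dot y=-q\beta(\eps,y)$ with $\beta(0,0)=1$. At each
saddle the number $\mp\eps\beta$ is an eigenvalue of the linearized vector field,
so $\beta=1$ for $y=\pm\eps/2$. We can therefore write
$1/\beta=1+q\,\partial_y\psi$ with $\psi$ analytic and $\psi(\eps,0)=0$. Let
$\tilde y$ be the image of $y$ under the flow of $\dot y=-q$ in time $-\psi(\eps,y)$.
Then $\tilde y=y+O(q)$ is an analytic coordinate on the curve, and
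\[
 \frac{\dd\tilde y}{q(\tilde y)}=\frac{\dd y}{q(y)}+\dd\psi
 =\frac{\dd y}{q(y)\beta}.
\]
So the motion is $\dot{\tilde y}=-q(\tilde y)$, and we let $\Gamma$ be the
parametrization by $\tilde y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_approx}]
The statement does not depend on the coordinates, so let $G=\phi^1_H+O_{L+1}$. By
the proof of Lemma~\ref{lem_orbit}, the saddles of the two maps differ by
$O(\mu^L)$, and so do their functions $\eps(\mu)$. The curve of
Lemma~\ref{lem_flow}, regarded as a function of $(\mu,y)$, therefore has error
$R=O_L$ for the map $G$ and misses $p_\pm$ by $O(\eps^L)$. Adding a germ $O_L$ we
make $\Gamma(\eps,\pm\eps/2)=p_\pm$. Then $R$ is divisible by $q$.

Suppose now that $R=q^jf=O_L$ with $j\ge1$ and $L\ge2j+2$. Replace $\Gamma$ by
$\Gamma+q^j\gamma$. Since $q\circ m=m'q$, the new error is divisible by $q^{j+1}$
provided that
\begin{equation}\label{eq_hom}
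 \big(G'(p_\pm)-\me^{\mp j\eps}\big)\gamma=-f\qquad\text{for }y=\pm\eps/2 .
\end{equation}
In the analytic basis of eigenvectors this matrix is diagonal, with entries
$\me^{\eps}-\me^{\mp j\eps}$ and $\me^{-\eps}-\me^{\mp j\eps}$. They have simple
zeros at $\eps=0$, except that one vanishes identically when $j=1$. In that case
the corresponding component of $f$ vanishes too, because differentiating $R=qf$
at $y=\pm\eps/2$ gives
$\pm\eps f=(G'(p_\pm)-\me^{\mp\eps})\,\partial_y\Gamma$.

So \eqref{eq_hom} has analytic solutions of size $O(\eps^{L-2j-1})$. Interpolating
them we get $q^j\gamma=O_{L-1}$, and the new error is $O_{L-1}$. Each step thus
gains a factor $q$ and loses one order. It suffices to start from $L=3N+1$.
\end{proof}

\section{Smooth dependence of the separatrices on the parameter}\label{sec_sep}

We return to the original coordinates and put $X(t)=\Gamma(\eps,Y(t))$. Then
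\begin{equation}\label{eq_err}
 G(X(t))-X(t+1)=O\big(q(Y(t))^N\big).
\end{equation}
We work in the domains
\[
 \cD^\pm=\big\{(\eps,t)\in\R\times\C:\ |\eps|<\eps_0,\ \ |t|>\Lambda,\ \
 \pm\re t>-5,\ \ |\eps\im t|<6\big\}.
\]

\subsection{Convergence of the iterates}

\begin{lemma}\label{lem_sep}
For every $n\ge1$ there is $N$ such that the limits
\[
 W^\pm(t)=\lim_{l\to\infty}G^{\mp l}\big(X(t\pm l)\big)
\]
exist on $\cD^\pm$. They are holomorphic in $t$, of class $C^n$ in $(\eps,t)$, and
satisfy $W^\pm(t+1)=G(W^\pm(t))$. The differences $W^\pm-X$ and all their partial
derivatives of order at most $n$ are $O(|t|^{-n}\me^{-|\eps t|})$.
\end{lemma}

\begin{proof}
We treat $W^-$; for $W^+$ replace $G$ by $G^{-1}$ and $t$ by $-t$. Fix
$(\eps,t)\in\cD^-$ and $l\ge1$. For $0\le j\le l$ put
\[
 T_j=|t|+j,\qquad\rho_j=|\eps|+1/T_j,\qquad w_j=T_j\,\me^{|\eps|T_j}.
\]
Let $(\eps',t')$ lie in the complex polydisc
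\begin{equation}\label{eq_disc}
 |\eps'-\eps|\le1/(10T_l),\qquad|t'-t|\le1 .
\end{equation}
In this proof $G$, $X$ and $Y$ are taken at the parameter $\eps'$. Let
$X_j=X(t'-j)$, and let $U_j$ be the closed ball of radius $\rho_j$ around $X_j$.

We have $|t'-j|\ge T_j/3$ and $|\im(\eps'(t'-j))|\le6.2$. So \eqref{eq_Y} gives, at
the point $t'-j$,
\[
 |\eps'|+|Y|\le C\rho_j,\qquad|q(Y)|\le CT_j^{-2}\me^{-|\eps|T_j/6}.
\]
Now $\|G'(z)\|\le1+C(|\eps'|+|z|)$, and the linear part of $\Gamma$ does not depend
on $N$. Hence there is an integer $K\ge1$, \emph{independent of $N$}, such that
\begin{equation}\label{eq_lip}
 \sup_{U_j}\|G'\|\le1+K\rho_j\le(w_j/w_{j-1})^K,\qquad 1\le j\le l,
\end{equation}
once $\Lambda^{-1}$ and $\eps_0$ are small in terms of $N$. Take $\nu=2n+2$ and
$N=6(K+\nu)$. For large $\Lambda$ the estimate \eqref{eq_err} yields
\begin{equation}\label{eq_step}
 |G(X_j)-X_{j-1}|\le w_j^{-K-\nu}.
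\end{equation}

We claim that
\begin{equation}\label{eq_ind}
 \big|G^{j-i}(X_j)-G^{j-i-1}(X_{j-1})\big|\le w_i^{-K}w_j^{-\nu},
 \qquad0\le i<j\le l .
\end{equation}
We use downward induction on $i$, starting from the empty case $i=l$. If
\eqref{eq_ind} holds for some $i$, then all the points $G^{j-i}(X_j)$ lie in $U_i$,
because $w_i^{-K}\sum_jw_j^{-\nu}\le1/T_i$. We may thus apply $G$ and use
\eqref{eq_lip}. This gives \eqref{eq_ind} for $i-1$ and $j>i$, while the case $j=i$
follows from \eqref{eq_step}.

Taking $i=0$ and $j=l$, we see that the terms with indices $l$ and $l-1$ of our
sequence differ by at most $w_l^{-\nu}$ on the polydisc \eqref{eq_disc}. By Cauchy's
inequalities, the derivatives of order at most $n$ of this difference at
$(\eps,t)$ are
\[
 O\big(T_l^{\,n}w_l^{-\nu}\big)=O\big((|t|+l)^{-n-2}\me^{-|\eps t|}\big).
\]
Summing over $l$ gives convergence in $C^n$ and the stated bounds. The functional
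equation is immediate from the limit.
\end{proof}

\subsection{Identification of the limits}

\begin{lemma}\label{lem_real}
For $\eps\neq0$ the functions $V^\pm(\sigma)=W^\pm(\sigma-\pi\ii/|\eps|)$ are natural
parametrizations of the two separatrices that follow the side $[p_-,p_+]$.
\end{lemma}

\begin{proof}
On the middle line $X$ is real and runs along the side, so the same is true of
$V^\pm$. Let $\lambda=\me^{|\eps|}$. On this line $X$ is an analytic function
$p+\zeta u+O(\zeta^2)$ of $\zeta=\lambda^\sigma$, where $p$ is one of the two saddles
and $u\neq0$. As $N\ge2$, equation \eqref{eq_err} gives $G'(p)u=\lambda u$. Let
$\Phi^-$ define the natural parametrization at $p$ with $(\Phi^-)'(0)=u$. The
points $X(t-l)$ and $\Phi^-(\lambda^{-l}\zeta)$ are $O(\lambda^{-2l})$ apart. In a
suitable norm $G$ is $\lambda^{3/2}$-Lipschitz near $p$, so for small $\zeta$ their
images under $G^l$ are $O(\lambda^{-l/2})$ apart. Hence
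$V^-(\sigma)=\Phi^-(\lambda^\sigma)$. The argument for $V^+$ is the same.
\end{proof}

\begin{lemma}\label{lem_res}
For $\eps=0$ there is a real $t_0$ such that $W^\pm(t)=V_0^\pm(t+t_0)$ for
$\pm t\gg0$.
\end{lemma}

\begin{proof}
Compare the asymptotic series of $V_0^\pm$ with $X=\Gamma(0,1/t)$. Both begin with
$v/t$ and solve $V(t+1)=G(V(t))$ up to $O(t^{-2N})$. If their difference begins
with $ut^{-j}$, where $2\le j\le2N-2$, then the terms of order $t^{-j-1}$ give
$Q'(v)u=-ju$. The matrix $Q'(v)$ has trace zero and $Q'(v)v=-2v$, so its
eigenvalues are $\pm2$. Hence $j=2$ and $u$ is a real multiple of $v$. A real
translation of $t$ removes this term, and then $V_0^\pm-X=O(t^{1-2N})$.

For real $t\ll0$ the points $V_0^-(t-j)$ now lie in the balls $U_j$ from the proof
of Lemma~\ref{lem_sep}. By \eqref{eq_lip} the distance between
$V_0^-(t)=G^l(V_0^-(t-l))$ and $G^l(X(t-l))$ is $O(l^{K+1-2N})$, which tends to zero.
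The same holds for $V_0^+$.
\end{proof}

\begin{remark}
This proof applies equally when $V_0^\pm$ is replaced by the pair that
Lemma~\ref{lem_sep} gives for a much larger $n$. So at $\eps=0$ the functions $W^\pm$
have a common expansion to every order, and compatible pairs exist.
\end{remark}

\section{A scalar equation for the splitting}\label{sec_eq}

From now on we write $r=-\im t$ and use the two vertical strips
\begin{align*}
 \cS&=\{|\eps|<\eps_0,\ \ |\re t|\le2,\ \ r\ge2\Lambda,\ \ |\eps|r\le5.5\},\\
 \cS'&=\{|\eps|<\eps_0,\ \ |\re t|\le\tfrac32,\ \ r\ge3\Lambda,\ \ |\eps|r\le5\}.
\end{align*}
They reach well beyond the middle line $|\eps|r=\pi$, and are infinite for $\eps=0$.

\subsection{Coordinates along the unstable separatrix}

Fix a real vector $\hat v$ with $\omega(\hat v,v)=1$ and put
$\eta^\pm=\omega(\hat v,W^\pm)$. Since $\dot X=-q(Y)\,\partial_y\Gamma$,
Lemma~\ref{lem_sep} and \eqref{eq_Y} give
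\begin{equation}\label{eq_eta}
 \dot\eta^\pm=-q(Y)\big(1+O(|\eps|+|t|^{-1})\big)\qquad\text{on }\cD^\pm .
\end{equation}
In particular, $\eta^\pm$ is strictly increasing on the part of the middle line
that lies in $\cD^\pm$. Define
\[
 \Psi(\tau,E)=W^-(\tau)+\frac{E}{\dot\eta^-(\tau)}\,\hat v .
\]
Then $\omega(\partial_E\Psi,\partial_\tau\Psi)=1$, that is,
$\Psi^*\omega=\dd E\wedge\dd\tau$.

\begin{lemma}\label{lem_chart}
There is $c>0$, depending only on $k$, such that the following holds on $\cS$ for
all large $n$.
\begin{enumerate}
\item For $|\tau-t|\le\frac14$ and $|E|\le r^{-5}$ we have
\begin{equation}\label{eq_local}
 G(\Psi(\tau,E))=\Psi\big(\tau+1+E\cA(\tau,E),\,E+E^2\cB(\tau,E)\big),
\end{equation}
with $\cA,\cB=O(r^c)$.
\item There are functions $\xi,\Theta,h=O(r^{c-n})$, real on the middle line, such that
\begin{gather}
 W^+(t)=\Psi\big(t+\xi(t),\Theta(t)\big),\label{eq_def}\\
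 \Theta(t+1)=\me^{h(t)}\,\Theta(t),\qquad
 \xi(t+1)-\xi(t)=\Theta\,\cA(t+\xi,\Theta).\label{eq_scalar}
\end{gather}
\end{enumerate}
The five functions are holomorphic for fixed $\eps$. They are of class $C^k$ in all
variables, $\eps$ included, and their derivatives of order at most $k$ obey the
same bounds.
\end{lemma}

\begin{proof}
Let $t$ be within distance $2$ of $\cS$. Then $|q(Y)|$ is comparable to $r^{-2}$ by
\eqref{eq_Y}, and its logarithmic derivative $-2Y$ is small. By \eqref{eq_eta} the
ratio $\dot\eta^-(\tau)/\dot\eta^-(t)$ is close to $1$ on the disc
$|\tau-t|\le\frac12$. So $\eta^-$ is univalent on this disc, and its image contains a
disc around $\eta^-(t)$ of radius comparable to $r^{-2}$. On a ball of such radius
around $W^-(t)$, the equations
\[
 \eta^-(\tau)=\omega(\hat v,z),\qquad
 E=\omega\big(z-W^-(\tau),\dot W^-(\tau)\big)
\]
therefore define the inverse $(\tau,E)=\Psi^{-1}(z)$.

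Each derivative of $\Psi$ or $\Psi^{-1}$ of order at most $k+2$ is a fixed polynomial
in $E$ or $z$, in $1/\dot\eta^-=O(r^2)$, and in derivatives of $W^-$ of order at most
$k+3$. The latter are $O(r^{k+3})$. This holds for $X$ by Cauchy's inequalities on
the polydisc \eqref{eq_disc} with $l=0$, and for $W^--X$ by Lemma~\ref{lem_sep}. Hence
the derivatives of order at most $k+2$ of $\Psi$, $\Psi^{-1}$ and
$\Psi^{-1}\circ G\circ\Psi$ grow at most like a power of $r$ whose exponent depends
only on $k$.

The last map is defined for $|E|\le r^{-5}$, since then
$G(\Psi(\tau,E))=W^-(\tau+1)+O(r^{-3})$. It sends $(\tau,0)$ to $(\tau+1,0)$ and has
Jacobian $1$, so the $E$-derivative of its second component is $1$ at $E=0$.
Taylor's formula with integral remainder gives the first statement.

Put $(\xi,\Theta)=\Psi^{-1}(W^+(t))-\Psi^{-1}(W^-(t))$. This gives \eqref{eq_def},
because $\Psi^{-1}(W^-(t))=(t,0)$. The vector $(\xi,\Theta)$ is the product of
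$W^+-W^-$, which is $O(r^{-n})$ with its derivatives, and of the mean of
$(\Psi^{-1})'$ over the segment $[W^-,W^+]$. So it obeys the stated bounds. Finally,
\eqref{eq_local} gives \eqref{eq_scalar} with
$h=\log\big(1+\Theta\,\cB(t+\xi,\Theta)\big)$. By the chain rule $h$ obeys the same
bounds, after an increase of $c$ that depends only on $k$.
\end{proof}

We now fix such an $n\ge2c+k+2$.

\subsection{Linear difference equations in a vertical strip}

Let $\chi$ be a smooth function on $\R$ that equals $1$ on $[-5.1,5.1]$ and has
support in $(-5.5,5.5)$.

\begin{lemma}\label{lem_sum}
Let $f$ be holomorphic in $t$ on $\cS$, and let $f=O(r^{-j}\me^{-\kappa r})$ with
$j\ge2$ and $0\le\kappa<2\pi$. Then the function
\begin{equation}\label{eq_sum}
 u(t)=\int_{-\ii\infty}^{-2\ii\Lambda}
 \frac{\chi(\eps\im s)\,f(s)}{1-\me^{2\pi\ii(t-s)}}\,\dd s,\qquad0<\re t<1,
\end{equation}
continues holomorphically to $\cS'$. There $u(t+1)-u(t)=f(t)$ and
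$u=O(r^{1-j}\me^{-\kappa r})$.
\end{lemma}

\begin{proof}
Replace the part of the path where $|\im(s-t)|\le1$ by three sides of a rectangle,
the vertical one passing through $t-\frac12$. Since $\chi=1$ there, this does not
change the integral for $0<\re t<1$, and it defines the continuation to $\cS'$. The
paths for $t+1$ and for $t$ differ by a positive loop around $s=t$, where the
residue is $f(t)/(2\pi\ii)$. This proves the equation.

The new path stays at distance at least $\frac12$ from the poles $t+\Z$. With
$r'=-\im s$ we get
\[
 |u(t)|\le C\int_{2\Lambda}^\infty\min\big\{1,\me^{-2\pi(r-r')}\big\}\,
 (r')^{-j}\me^{-\kappa r'}\,\dd r'=O\big(r^{1-j}\me^{-\kappa r}\big).\qedhere
\]
\end{proof}

\section{Asymptotic expansion of the splitting}\label{sec_asym}

Let $u=O(r^{-k-1})$ be given by Lemma~\ref{lem_sum} for $f=h$. By \eqref{eq_scalar} the
function
\[
 P(t)=\me^{-u(t)}\,\Theta(t)=\sum_{j\in\Z}P_j(\eps)\,\me^{-2\pi\ii jt}
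\]
is periodic. It is holomorphic and bounded on $\cS'$, so
\begin{equation}\label{eq_four}
 |P_j(\eps)|\le C\me^{2\pi jr}\qquad\text{whenever }r\ge3\Lambda
 \text{ and }|\eps|r\le5 .
\end{equation}

\subsection{The first Fourier coefficient}

\begin{lemma}\label{lem_first}
The function $P_1$ is of class $C^k$ on $(-\eps_0,\eps_0)$. The limit
\eqref{eq_stokes} exists, and $|P_1(0)|=|\theta|$.
\end{lemma}

\begin{proof}
The coefficient $P_1$ is the integral of $\me^{2\pi\ii t-u}\Theta$ over the fixed
segment $[0,1]-3\ii\Lambda$. For $t$ on this segment the path that defines $u$ does
not depend on $\eps$. The first $k$ derivatives of $\chi(\eps\im s)h(s)$ in $\eps$ are
continuous and $O(|s|^{-2})$, so we may differentiate under the integral sign. Thus
$u$ is $C^k$ on the segment, and so is $P_1$.

Now let $\eps=0$. Since $P\to0$ as $r\to\infty$, only the coefficients with $j\ge1$
can be non-zero. Hence $\me^{2\pi\ii t}\Theta\to P_1(0)$, and \eqref{eq_scalar} gives
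$\Theta\cA=O(r^{-2}\me^{-4r})$ on $\cS$. By Lemma~\ref{lem_sum}, $\xi$ differs from a
periodic function by $O(\me^{-4r})$. This periodic function tends to zero, so it is
$O(\me^{-2\pi r})$. Therefore $\xi=O(\me^{-4r})$, and \eqref{eq_def} yields
\begin{gather*}
 W^+-W^-=\xi\,\dot W^-+\frac{\Theta}{\dot\eta^-(t+\xi)}\,\hat v+O(\xi^2)
 =O(\me^{-4r}),\\
 \omega\big(W^+-W^-,\dot W^-\big)=\Theta+O(\me^{-8r}).
\end{gather*}
As $8>2\pi$, we conclude that
$\me^{2\pi\ii t}\omega(W^+-W^-,\dot W^-)\to P_1(0)$. The same limit holds in any
vertical strip: since $G$ preserves area, a shift of $t$ by $\pm1$ changes
$\omega(W^+-W^-,\dot W^-)$ only by $O(|W^+-W^-|^2)$. By Lemma~\ref{lem_res},
$\theta=\me^{2\pi\ii t_0}P_1(0)$ with $t_0$ real.
\end{proof}

\subsection{The mean value of \texorpdfstring{$\Theta$}{Theta}}

For the rest of the paper $\eps\ne0$. We restrict $t$ and $\tau$ to the middle line,
where $r=\pi/|\eps|$, and use their real parts as variables. Then $\Psi$, $\xi$ and
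$\Theta$ are real functions of real arguments.

\begin{lemma}\label{lem_mean}
We have
$\int_0^1\Theta\,\dd\sigma=O\big(\eps^k\max_{[0,1]}|\Theta|\big)$.
\end{lemma}

\begin{proof}
Let $\alpha=x\,\dd y$. Near the origin $g^*\alpha-\alpha=\dd S_1$ for some function
$S_1$. So $G^*\alpha-\alpha=\dd S$, where $S=S_1+S_1\circ g+S_1\circ g^2$ takes the same
value at the three saddles.

Let $J$ be the segment $\Psi(\xi(0),E)$, with $E$ running from $0$ to $\Theta(0)$. Let
$\gamma$ be the path made of $V^-(-\infty,\xi(0)]$, $J$ and $V^+[0,\infty)$. It joins two
saddles, so $\int_{G(\gamma)}\alpha=\int_\gamma\alpha$. The difference $G(\gamma)-\gamma$ is
a loop made of an arc of $V^-$, the curve $G(J)$, the arc $V^+[0,1]$ and $J$. By
\eqref{eq_local} and \eqref{eq_def} it is the image of a loop in the $(\tau,E)$-plane.
The form $\Psi^*\alpha-E\,\dd\tau$ is exact, so $\oint E\,\dd\tau=0$ along that loop. We
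have $E=0$ on $V^-$ and $\dd\tau=0$ on $J$. Thus, by \eqref{eq_local},
\[
 \int_0^1\Theta\,(1+\dot\xi)\,\dd\sigma=\int_{G(J)}E\,\dd\tau
 =O\big(r^c\,\Theta(0)^2\big).
\]
Both $\dot\xi$ and $r^c\Theta$ are $O(\eps^k)$ by the choice of $n$.
\end{proof}

\subsection{The homoclinic orbits and their invariants}

\begin{lemma}\label{lem_cos}
Let $\delta=\me^{-2\pi^2/|\eps|}$. In the norm of $C^1[-1,1]$,
\[
 \Theta(\sigma)=2\delta\re\big(P_1(\eps)\,\me^{-2\pi\ii\sigma}\big)+O(\eps^k\delta).
\]
\end{lemma}

\begin{proof}
On the middle line $P=\sum_jd_j\me^{-2\pi\ii j\sigma}$ with $d_j=P_j\delta^j$. Taking
$r=3\Lambda$ and $r=5/|\eps|$ in \eqref{eq_four}, we get for $j\ge1$
\[
 |d_j|\le C\big(\me^{6\pi\Lambda}\delta\big)^j,\qquad
 |d_{-j}|\le C\delta^{j(5-\pi)/\pi}.
\]
Since $2(5-\pi)>\pi$, the harmonics with $|j|\ge2$ contribute $O(\eps^k\delta)$. Also
$\me^u=1+O(\eps^k)$, and by Cauchy's inequality this holds in $C^1$. With
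$\Delta=\delta+|d_0|+|d_{-1}|$ we obtain
\[
 \Theta=d_0+d_1\me^{-2\pi\ii\sigma}+d_{-1}\me^{2\pi\ii\sigma}+O(\eps^k\Delta).
\]
As $\Theta$ is real, $d_{-1}=\overline{d_1}+O(\eps^k\Delta)$. By Lemma~\ref{lem_mean},
$d_0=O(\eps^k\Delta)$. Hence $\Delta=O(\delta)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The statements on the periodic orbit are in Lemma~\ref{lem_orbit}. Since
$\theta\ne0$, Lemma~\ref{lem_first} shows that $|P_1|$ is bounded away from zero for
small $\eps$. By \eqref{eq_scalar} the zeros of $\Theta$ repeat with period $1$. By
Lemma~\ref{lem_cos} there are exactly two of them in each period, and at these two
\begin{equation}\label{eq_slope}
 \dot\Theta=\pm\big(4\pi|P_1(\eps)|+O(\eps^k)\big)\,\delta .
\end{equation}

We show that these zeros give precisely the primary points. Each $G$-orbit on the
stable separatrix has exactly one point $V^+(\sigma)$ with $0\le\sigma<1$. If
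$\Theta(\sigma)=0$, then $V^+(\sigma)=V^-(\sigma+\xi)$ by \eqref{eq_def}. This point is
primary because $\eta^\pm$ are increasing. Conversely, let $V^+(\sigma)=V^-(\sigma')$ be
primary. Then $\sigma'<4$, for otherwise a zero of $\Theta$ in $[1,2)$ would give a
second common point of the two arcs. We have
$\eta^-(\sigma')=\eta^+(\sigma)=\eta^-(\sigma+\xi)$, so $\sigma'=\sigma+\xi$ by monotonicity,
and $\Theta(\sigma)=0$ by \eqref{eq_def}. Thus each side carries exactly two primary
$G$-orbits. Since $g$ permutes the sides cyclically, it has exactly two primary
homoclinic orbits.

Differentiating \eqref{eq_def} at a zero of $\Theta$ gives
\[
 \dot V^+(\sigma)=(1+\dot\xi)\,\dot V^-(\sigma')
 +\frac{\dot\Theta(\sigma)}{\dot\eta^-(\sigma')}\,\hat v ,
\]
so $\Omega=\dot\Theta(\sigma)$. The function $4\pi|P_1|$ is of class $C^k$ near $\eps=0$,
where it equals $4\pi|\theta|$. As $k=M+1$, Taylor's theorem turns \eqref{eq_slope}
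into the required formula. Its coefficients do not depend on the choices made,
because $\Omega$ does not and asymptotic expansions are unique. The value of $\mu_0$
obtained for $M=0$ serves for all $M$, since away from $\mu=0$ the remainder
estimate only says that $\Omega/\delta$ is bounded.
\end{proof}

\end{document}
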